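# The Spreading Rates of Inhomogeneous Quantum Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the spreading rates of the two inhomogeneous quantum walks introduced by Linden and Sharam. For the periodic walk whose coin at site $n$ is a rotation by $n\pi/k$, with $k$ odd, the speed is asymptotic to $\sqrt{\pi\log 2/(2k)}\,/\log k$ as $k\to\infty$. For the quantum Pólya urn, the linear spreading suggested by their numerics is false. The proportion of black balls tends to zero, and the standard deviation grows as $T^{3/4}$, with a constant that we determine.

## I. Introduction

A simple random walk on the line covers a distance of order $\sqrt T$ in $T$ steps, while the Hadamard quantum walk covers a distance of order $T$ [1]. If the coin depends on position, the rate of spreading is harder to find.

Linden and Sharam [2] considered two such models. In the first, the coin at site $n$ is a rotation by $n\pi/k$. They proved that this walk is bounded for even $k$ and unbounded for odd $k$. They expressed its speed through the eigenvectors of a $2k\times2k$ matrix, and plotted the ingredients for $k=3$. The second model is a quantum Pólya urn. Their numerics indicated linear spreading, and they left a proof as an open problem. They also asked which behaviours between bounded and linear can occur.

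Periodic walks have since been studied in some detail. They are ballistic whenever no coin is a perfect reflector [3, 4], and the maximal velocity is known exactly for a constant coin in a rational electric field [5]. The closest result to ours is due to Abdul-Rahman, Jackson and Ong [6]. They bound the maximal velocity above by the harmonic mean of the transmission amplitudes, and give a lower bound that is in general exponentially small in the period. The rotation coins have also been studied at irrational frequency [7, 8]. Intermediate rates of spreading have been found for Fibonacci, sparse and time-dependent coins [4, 9, 10]. We know of no earlier asymptotic result for the urn.

In Section II we obtain the speed of the periodic family for large $k$, including the constant. We also show that the harmonic mean bound is asymptotically attained, although a walker started at the origin spreads more slowly by a factor of order $\sqrt k$. In Section III we settle the urn problem in the negative: the urn is itself an example of intermediate behaviour.

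Two ideas come from elsewhere. The reduction to scattering at a separatrix in Section II is familiar from Harper's equation [11, 12]. Section III is guided by work on Hamiltonians homogeneous of degree zero. There, Herbst and Skibsted [13] showed that unstable classical channels carry no quantum states, and Hassell, Melrose and Vasy [14] showed that solutions leaving a saddle are smooth waves on its unstable manifold. We prove the versions that we need.

Throughout, a walk on the line has the step operator
$$W=S\sum_n|n\rangle\langle n|\otimes C_n,\qquad S=\sum_n|n-1,L\rangle\langle n,L|+|n+1,R\rangle\langle n,R|.$$
Logarithms are natural, $\sigma_1,\sigma_3$ are Pauli matrices, and $A\lesssim B$ means $A=O(B)$.

## II. Periodic Walks

Let $k=2K+1$. In the basis $|L\rangle,|R\rangle$ take
$$C_n=\begin{pmatrix}c_n&-s_n\\ s_n&c_n\end{pmatrix},\qquad c_n=\cos\frac{n\pi}k,\quad s_n=\sin\frac{n\pi}k .$$
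Let $X_T$ be the position after $T$ steps, starting at the origin with any coin state $\chi$.

**Theorem 2.1** *As $k\to\infty$ through odd integers,*
$$\lim_{T\to\infty}\frac{\operatorname{Var}X_T}{T^2}=\frac{\pi\log2+o(1)}{2k\log^2k}.$$
*The maximal group velocity is $(\pi+o(1))/(2\log k)$.*

The harmonic mean $k/\sum_{n=1}^k|c_n|^{-1}$ of [6] is also asymptotic to $\pi/(2\log k)$.

### A. Bloch Waves

If $W\psi=z\psi$, then $u_n=(\psi_R(n),z\psi_L(n-1))$ satisfies
$$u_{n+1}=\operatorname{diag}(z^{-1},z)\,c_n^{-1}(1+s_n\sigma_1)u_n .$$
Replacing $z$ by $-z$ only changes the sign of this matrix. It is therefore enough to take
$$z=ie^{iE},\qquad E=\eta\lambda,\qquad \eta=\frac{\pi}{2k},\qquad|\lambda|\le k .$$
Put $\tanh\rho_n=s_n$. Up to a scalar phase, $u_n=\sigma_3^nw_n$, where
$$w_{n+1}=e^{-iE\sigma_3}e^{(-1)^n\rho_n\sigma_1}w_n,\qquad w_0=(\psi_R(0),\psi_L(0)). \tag{1}$$
We write $\chi$ in the same order of components. The recursion has period $k$ and conserves the current $\langle w_n,\sigma_3w_n\rangle$. Let $M\in SU(1,1)$ be its matrix over one period.

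Inside a band, $M$ has eigenvalues $e^{\pm i\kappa}$. Choose eigenvectors $w^+$ and $w^-=\sigma_1\overline{w^+}$ with currents $\pm1$, and set
$$P=w^+w^{+*}+w^-w^{-*},\qquad D=|w^\pm|^2=P_{11}=P_{22}\ge1.$$
Then $w^+w^{+*}-w^-w^{-*}=\sigma_3$ and $M=\cos\kappa+i\sin\kappa\,P\sigma_3$. Hence
$$\frac1D=\frac{\sqrt{1-(\operatorname{Re}M_{11})^2}}{|\operatorname{Im}M_{11}|},\qquad \frac{P_{12}}D=\frac{iM_{12}}{\operatorname{Im}M_{11}},\qquad D\ge|M_{11}|. \tag{2}$$

For a periodic walk, $X_T/T$ converges with all its moments to the group velocity, distributed according to the weight of the initial state on the Bloch waves [3, 15]. The group velocity is the current divided by the mean density. Here it is $\pm v$, with
$$v=k\Big/\sum_{n=1}^k|w_n|^2 .$$
A Bloch wave with unit current has weight $|\langle\chi,w^\pm\rangle|^2dE/2\pi$. Integrating over the bands, and counting both $z$ and $-z$, gives
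$$\lim_{T\to\infty}\frac{\mathbb EX_T^2}{T^2}=\frac1{2k}\int v^2\langle\chi,P\chi\rangle\,d\lambda,\qquad \lim_{T\to\infty}\frac{|\mathbb EX_T|}T\le\frac1{2k}\int v\,d\lambda. \tag{3}$$

We first show that transport is confined to a narrow window of energies.

**Lemma 2.2** *There is an $\alpha>0$ such that $v\lesssim e^{-\alpha|\lambda|}$, uniformly in $k$.*

*Proof:* Let $w_\pm$ be the components of $w_K$ in the eigenbasis of $\sigma_1$. Unit current requires $2|w_+w_-|\ge1$. By (1) and the arithmetic–geometric mean inequality,
$$|w_K|^2+|w_{K+1}|^2\ge4\cosh\rho_K\,|w_+w_-|\ge2/|c_K|\ge k .$$
Next, the $(n,R)$ and $(n-1,L)$ components of $(W+W^*)\psi=-2\sin E\,\psi$ give
$$(2|\sin E|-|s_n-s_{n-1}|)\,|w_n|\le|c_n||w_{n+1}|+|c_{n-1}||w_{n-1}| .$$
For $|\lambda|\ge\pi$ the bracket is at least $|\lambda|/k$. For $|n-K|\le l$ both coefficients on the right are at most $\pi(l+2)/k$. Thus $\max_{|n-K|\le l}|w_n|$ at least doubles when $l$ increases by one, as long as $4\pi(l+2)\le|\lambda|$. Since $|w_n|$ is periodic, the lemma follows. $\Box$

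### B. Scattering at the Nearly Reflecting Coins

Let $x_n=\sum_{j=0}^n(-1)^j\rho_j$, so that $x_{k-1-n}=x_n$ and $x_{-1}=x_0=x_{k-1}=0$. The substitution $w_n=e^{x_{n-1}\sigma_1}y_n$ leaves $M$ unchanged. It gives $y_{n+1}=G_ny_n$, where
$$G_n=\cos E-i\sin E\;\sigma_3(\cosh2x_n+\sigma_1\sinh2x_n),$$
$$|w_{n+1}|^2=\cosh 2x_n\,|y_n|^2+\sinh2x_n\,\langle y_n,\sigma_1y_n\rangle. \tag{4}$$

The sequence $(-1)^nx_n$ is nondecreasing for $0\le n\le K$. Indeed, its increments satisfy $d_0=0$ and $d_n+d_{n-1}=\rho_n-\rho_{n-1}$, so convexity of $\rho_n$ gives $0\le d_n\le\rho_n-\rho_{n-1}$ by induction.

From now on we index $x,y,G$ by $m=n-K\in[-K,K]$, and put $\gamma_m=e^{2|x_m|}=\gamma_{-m}$. The signs of $x_m$ alternate, and
$$\gamma_m\gamma_{m+1}=\cot^2\big(\eta(m+\tfrac12)\big).$$
By monotonicity, $\gamma_m$ lies between the two values $\cot(\eta(m\pm\frac12))$ for $m\ge1$. Therefore
$$\eta\gamma_m=\frac1m+O\Big(\frac1{m^2}+\frac m{k^2}\Big),\qquad \gamma_m-\gamma_{m+1}\lesssim\frac k{m^2},\qquad\gamma_0\lesssim k. \tag{5}$$
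The $\sinh$ terms of consecutive steps nearly cancel, so
$$G_{m+1}G_m=e^{-iE(\cosh2x_m+\cosh2x_{m+1})\sigma_3}+O\Big(\frac{1+\lambda^2}{1+m^2}\Big). \tag{6}$$
In particular, every product of consecutive $G_m$ has norm at most $e^{O(1+\lambda^2)}$.

**Lemma 2.3** *Uniformly on the bands in $|\lambda|\le\log^2k$, we have $vD\le(\pi+o(1))/(2\log k)$. For bounded $\lambda$ this holds with equality.*

*Proof:* At both ends of the period $|y|^2=D$. By (6), $|y_m|^2=D(1+o(1))$ for $|m|\ge\log^5k$. On this range, by (5), the first terms of (4) sum to $(2/\pi+o(1))Dk\log k$. The second terms, taken in consecutive pairs, are $O(Dk(1+|\lambda|)/m^2)$, so they sum to $o(Dk)$. The remaining sites contribute a nonnegative amount, which is $O(Dk\log\log k)$ for bounded $\lambda$. $\Box$

**Lemma 2.4** *Fix the parity of $K$. There are numbers $L_k=\log k+O(1)$ and a continuous function $N(\lambda)\in SU(1,1)$ such that, uniformly for $|\lambda|\le(\log k)^{1/3}$,*
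$$M=e^{-i\lambda L_k\sigma_3/2}N(\lambda)e^{-i\lambda L_k\sigma_3/2}+o(1),\qquad|N_{11}(\lambda)|=\cosh\frac{\pi\lambda}2 .$$

*Proof:* Put
$$g_m=\frac12\left(\frac{\Gamma(|m|/2+1/4)}{\Gamma(|m|/2+3/4)}\right)^2 .$$
Then $g_mg_{m+1}=(m+\frac12)^{-2}$ and $g_m=|m|^{-1}+O(m^{-2})$. The ratio $\eta\gamma_m/g_m$ is $1+O(k^{-1/2})$ at $m=\lfloor\sqrt k\rfloor$, and the product of two consecutive ratios is $1+O((1+m^2)/k^2)$. So the ratio is $1+O(k^{-1/2})$ for all $|m|\le\sqrt k$. On that range
$$G_m=G^\infty_m+O\big((1+\lambda^2)k^{-1/2}\big),\qquad G_m^\infty=1-i\lambda g_m\sigma_3\Pi_m,$$
where $\Pi_m=\frac12(1+(-1)^{K+m}\sigma_1)$.

The matrices $G_m^\infty$ obey the analogue of (6). Hence the limit
$$N(\lambda)=\lim_{m\to\infty}m^{i\lambda\sigma_3/2}\,G^\infty_m\cdots G^\infty_{-m}\,m^{i\lambda\sigma_3/2}$$
exists, with error $e^{O(1+\lambda^2)}/m$. In the product defining $M$, replace $G_m$ by $G_m^\infty$ for $|m|\le k^{1/4}$, and use (5) and (6) elsewhere. This gives the stated form of $M$, with error $e^{O(1+\lambda^2)}k^{-1/4}=o(1)$.

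It remains to find the singular values of $N$. Let $\zeta_m$ be the coordinate of $y_m$ along the vector $(1,\pm1)/\sqrt2$ in the range of $\Pi_m$. The limiting recursion is $\zeta_{m+1}=\zeta_{m-1}-i\lambda g_m\zeta_m$. With $\zeta_m=(-i)^{|m|}f_m/\sqrt{g_m}$ it becomes
$$(m+\tfrac12)f_{m+1}+(m-\tfrac12)f_{m-1}=\lambda f_m .$$
One solution is
$$f_m(\lambda)=\int_{-\pi/2}^{\pi/2}(\cos t)^{-1/2}\,\tan\Big(\frac t2+\frac\pi4\Big)^{-i\lambda/2}e^{imt}\,dt .$$
This is checked by integrating by parts, using
$$(2m\cos t+i\sin t)e^{imt}=-2i\sqrt{\cos t}\,\big(\sqrt{\cos t}\,e^{imt}\big)'.$$
A second solution is $(-1)^mf_m(-\lambda)$.

As $m\to\pm\infty$ the integral is governed by its endpoints [16]. Put $\Gamma_\lambda=\Gamma(\frac{1+i\lambda}2)$. The upper endpoint contributes $i^m2^{-i\lambda/2}\Gamma_\lambda(im)^{-(1+i\lambda)/2}$, and the lower one contributes the complex conjugate. After division by $2|\Gamma_\lambda||m|^{-1/2}$, the two solutions are therefore
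$$e^{\pm\pi\lambda/4}\cos(\vartheta_m\mp\tfrac\pi4)+o(1),\qquad e^{\mp\pi\lambda/4}\cos(\vartheta_m\pm\tfrac\pi4)+o(1),$$
where $\vartheta_m=\frac{\pi m}2-\frac\lambda2\log|2m|+\arg\Gamma_\lambda$.

Since $\vartheta_{m+1}-\vartheta_m\to\pi/2$, the two corresponding vectors $y_m$ become orthogonal at both ends. From $-\infty$ to $+\infty$ their lengths change by the factors $e^{\pi\lambda/2}$ and $e^{-\pi\lambda/2}$. These are the singular values of $N$, and $|N_{11}|$ is their mean. $\Box$

### C. The Asymptotic Speed

*Proof of Theorem 2.1:* By (3) and Lemma 2.2 the mean velocity is $O(1/k)$, so its square is negligible.

For the second moment we use $\langle\chi,P\chi\rangle\le2D$ and divide the range of $\lambda$ into three parts.

- For $|\lambda|>\log^2k$, we use Lemma 2.2 and the trivial bound $vD\le k$.
- For $(\log k)^{1/3}<|\lambda|\le\log^2k$, we use Lemmas 2.2 and 2.3.
- For $|\lambda|\le(\log k)^{1/3}$, equation (2) and Lemmas 2.3 and 2.4 give $v^2D\log^2k\lesssim1/\cosh(\pi\lambda/2)$.

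The first two parts contribute $o(\log^{-2}k)$ to the integral in (3), and the third has an integrable majorant. So we may compute the limit on a bounded interval and then let the interval grow.

On a bounded interval, Lemma 2.3 replaces the integrand by $(\pi/(2\log k))^2H(M)$, where $H=\langle\chi,P\chi\rangle/D^2$ on the bands and $H=0$ elsewhere. By (2), $H$ is bounded, and it is continuous on $SU(1,1)\setminus\{\pm1\}$.

Since $L_k\to\infty$, Lemma 2.4 and the Riemann–Lebesgue lemma allow us to average over the phase of $M_{11}$ with $M_{12}$ fixed. Changing that phase by $\pi$ reverses $P_{12}$ and preserves $D$, so the average of $H$ equals that of $1/D$. Put $t=1/\cosh(\pi\lambda/2)$. The substitution $\cos(\arg M_{11})=t\cos\kappa$ turns this average into
$$\frac1\pi\int_0^\pi\frac{t^2\sin^2\kappa}{1-t^2\cos^2\kappa}\,d\kappa=1-\sqrt{1-t^2}=1-\tanh\frac{\pi|\lambda|}2 .$$
Its integral over $\lambda$ is $(4/\pi)\log2$. Multiplying by $\frac1{2k}\big(\frac{\pi}{2\log k}\big)^2$ gives the variance.

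The upper bound on the maximal velocity follows from $D\ge1$ and Lemmas 2.2 and 2.3. For the lower bound, Lemma 2.4 provides $\lambda=O(1/\log k)$ with $M_{11}\to\pm i$, and there $D\to1$. $\Box$

## III. The Pólya Urn

An urn holds $r$ red and $b$ black balls. We use the total $n=r+b$ as the time, and write
$$\varepsilon=b/n,\qquad c=\sqrt{1-\varepsilon},\qquad s=\sqrt\varepsilon .$$
In the quantum urn of [2], the amplitudes $\psi_n(b)=(R_n(b),B_n(b))$ evolve by
$$\begin{pmatrix}R_{n+1}(b)\\B_{n+1}(b+1)\end{pmatrix}=C(\varepsilon)\,\psi_n(b),\qquad C(\varepsilon)=\begin{pmatrix}c&s\\s&-c\end{pmatrix}. \tag{7}$$
The initial state is any unit vector supported on $0\le b\le n_0$, at a time $n_0\ge1$. Let $\mathcal B_n$ be the number of black balls found by a measurement at time $n$.

Our result involves a classical flow. Freeze $\varepsilon$, and let $\xi$ be the wave number dual to $b$. The step matrix $U=\operatorname{diag}(1,e^{-i\xi})C(\varepsilon)$ then has the eigenvalue $e^{-i\omega}$, where
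$$\omega(\varepsilon,\xi)=\pi+\frac\xi2+\arcsin\Big(c\sin\frac\xi2\Big).$$
Taking $\xi$ modulo $4\pi$ covers both eigenvalues, which are distinct for $\varepsilon>0$. In the time $\tau=\log n$, Hamilton's equations are
$$\dot\varepsilon=\omega_\xi-\varepsilon,\qquad \dot\xi=-\omega_\varepsilon=\frac{\sin(\xi/2)}{2c\sqrt{1-c^2\sin^2(\xi/2)}}. \tag{8}$$
They imply $\dot\omega=\varepsilon\dot\xi$. On the invariant line $\xi=0$ we have $\dot\varepsilon=(1+c)(c-\frac12)$, and on $\xi=2\pi$ we have $\dot\varepsilon=-(1-c)(c+\frac12)$. The point $(\frac34,0)$ is a saddle, with exponent $-\frac32$ along $\varepsilon$ and $\frac12$ along $\xi$.

Let $(\varepsilon(\tau),\xi(\tau))$ be the orbit that leaves the saddle with $\xi(\tau)\sim e^{\tau/2}$ as $\tau\to-\infty$. Since $0\le\omega_\xi\le(1+c)/2$, it stays in $0<\varepsilon\le\frac34$. Along it $\xi$ increases to $2\pi$, and so $\varepsilon\to0$. Near this endpoint $\dot\varepsilon=-(\frac34+o(1))\varepsilon$. Hence
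$$J=\int_{-\infty}^\infty\varepsilon(\tau)^2e^{\tau/2}\,d\tau$$
is finite and positive.

Finally, define
$$F_n=\left(\frac{\Gamma(n/2)}{\sqrt2\,\Gamma((n+1)/2)}\right)^{1/2}\sim n^{-1/4},$$
$$\ell=(-1)^n\sum_b\Big[-\sqrt b\,F_nR_n(b)+\big(\sqrt n\,F_{n+1}+\sqrt r\,F_n\big)B_n(b)\Big]. \tag{9}$$
We shall see that $\ell$ does not depend on $n$, so it can be read off from the initial state.

**Theorem 3.1** *For every initial state,*
$$\lim_{n\to\infty}\frac{\operatorname{Var}\mathcal B_n}{n^{3/2}}=\lim_{n\to\infty}\frac{\mathbb E\mathcal B_n^2}{n^{3/2}}=\frac{J\,|\ell|^2}{6\pi}.$$
*In particular $\mathcal B_n/n\to0$ in mean square, and the urn never spreads linearly.*

For the initial state $|r_0,b_0,R\rangle$ we have $|\ell|^2=b_0F_{n_0}^2$, and for $|r_0,b_0,B\rangle$ we always have $\ell\ne0$. So for either coin state and any $b_0\ge1$, the standard deviation after $T$ steps is asymptotic to a positive multiple of $T^{3/4}$. This includes the urn $r_0=b_0=10$ considered in [2].

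### A. A Conserved Quantity

**Lemma 3.2** *The quantity (9) is independent of $n$.*

*Proof:* Put $\Phi_n(b)=(-1)^n\big(-\sqrt bF_n,\ \sqrt nF_{n+1}+\sqrt rF_n\big)$. Then
$$C\Phi_n(b)=(-1)^{n+1}\big(-\sqrt bF_{n+1},\ \sqrt nF_n+\sqrt rF_{n+1}\big).$$
Since $\sqrt nF_n=\sqrt{n+1}F_{n+2}$, this says that $\Phi$ solves (7). As $C$ is orthogonal, $\sum_b\Phi_n(b)\cdot\psi_n(b)$ is constant. $\Box$

### B. Concentration on the Unstable Curve

The amplitude $R_n(0)$ decouples from the rest and contributes neither to $\ell$ nor to $\mathbb E\mathcal B_n^p$ for $p>0$. We discard it. After one step the state is then supported on $b\ge1$.

The region $r\le\delta_0n$, with $\delta_0=2^{-17}$, is also negligible. Consider a path ending there. Among its last $\lfloor n/2\rfloor$ steps, at least $n/4-2$ are black steps that follow a black step, and each of these has amplitude at most $\sqrt{2\delta_0}$ in modulus. There are $O(2^n)$ paths, so their total amplitude is $O(2^{-n})$.

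The coin is not smooth at $b=0$, but a substitution removes this difficulty. Put $R_n(b)=\sqrt b\,f_n(b)$, with $f=0$ for $b\le0$. Then (7) gives $B_n(b)=\sqrt n\,f_{n+1}(b)-\sqrt r\,f_n(b)$ and
$$\sqrt{n+1}\,f_{n+2}(b+1)-\sqrt n\,f_n(b)=\sqrt r\,\big[f_{n+1}(b+1)-f_{n+1}(b)\big]. \tag{10}$$
This holds for all $n>n_0$ and $b\le n$, including $b\le0$.

We regard $\hat f(q,\xi)=\sum f_n(b)e^{-i(nq+b\xi)}$ as a distribution on the torus. Lattice shifts act on it by multiplication, and symbols in $(n,b)$ act as pseudodifferential operators [17]. A point of its wave front set $WF$ is a triple $(q,\xi,\varepsilon)$, where $\varepsilon$ labels a direction in the $(n,b)$ plane. A triple lies outside $WF$ if, after a smooth cutoff around $(q,\xi)$, the Fourier coefficients are $O(n^{-\infty})$ in a cone around $\varepsilon$. So far we know that $0\le\varepsilon\le1-\delta_0$ on $WF$.

We use two standard theorems [18, Theorems 18.1.28 and 26.1.1]. If a pseudodifferential operator with real principal symbol $p$ annihilates a distribution up to a smooth function, then the wave front set lies in $\{p=0\}$, and it is invariant under the Hamilton flow of $p$.

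In the cone $n>0$, $\varepsilon<1$, the principal symbol of (10) is a nonvanishing multiple of
$$\sin(q+\xi/2)-c\sin(\xi/2).$$
Its zero set is $q=-\omega(\varepsilon,\xi)$, and the flow on it is (8), up to reparametrization.

The unstable curve $\Lambda$ of the saddle is the graph of a smooth even function $\varepsilon_\Lambda(\xi)$ on $|\xi|<2\pi$. Along it, put
$$\varphi(\xi)=\omega,\qquad V(\xi)=\dot\xi .$$
Then $\varphi'=\varepsilon_\Lambda$, and $\varphi$ increases from $0$ to $2\pi$. Also $\varphi(0)=\pi$, $V'(0)=\frac12$, and $\xi V(\xi)>0$ for $\xi\neq0$.

**Lemma 3.3** *Every point of $WF$ either has $\varepsilon=q=0$, or lies on $\Lambda$ and has $q=-\varphi(\xi)$.*

*Proof:* Take a point of $WF$ that is not of the first kind, and follow its orbit backwards. The orbit must remain in $0\le\varepsilon\le1-\delta_0$. This excludes $\xi=\pm2\pi$, where $\varepsilon$ would increase to $1$.

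By symmetry we may assume $0\le\xi<2\pi$, and then $\omega<2\pi$. Since $\dot\omega\ge0$, the backward orbit stays away from $\omega=2\pi$. In particular it avoids the singular point $(0,\pi)$ of (8). It could meet $\varepsilon=0$ only with $\xi<\pi$. But there $\dot\varepsilon=1$, so it would pass into $\varepsilon<0$, which is impossible.

The orbit therefore exists for all negative times, and $\xi\to0$. The only compact invariant subset of $\{\xi=0\}$ is the saddle, so the orbit lies on $\Lambda$. $\Box$

### C. Transport Along the Unstable Curve

Fix a compact interval $I\subset(-2\pi,2\pi)$ around $0$. Take $g_0\in C_c^\infty(0,1)$ equal to $1$ near $\varepsilon_\Lambda(I)$, and a smooth cutoff $\chi_0$ with small support that equals $1$ near $0$. We define the *profile* of $\psi$ by
$$A_n(\xi)=\frac1{2\pi}\int\chi_0(y)\,\widehat{g_0\psi}\,\big(y-\varphi(\xi),\xi\big)\,e^{iny}\,dy,\qquad\xi\in I .$$
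This is the convolution in $n$ of $e^{in\varphi}\sum_bg_0\psi_n(b)e^{-ib\xi}$ with a rapidly decreasing sequence. So $A_n$ is bounded in $L^2(I)$.

The arc $\{(-\varphi(\xi),\xi)\}$ is embedded in the torus and avoids $q=0$. By Lemma 3.3, commuting an operator past the cutoffs therefore costs only $O(n^{-\infty})$. Up to such errors, operations on $\psi$ act on its profile as follows, with $h=1/n$.

- The shift $n\to n+1$ gives $e^{-i\varphi}A_{n+1}$, and the shift $b\to b+1$ gives $e^{i\xi}A_n$.
- Multiplication by a smooth $g(b/n)$ gives $g(\varepsilon_\Lambda+ih\partial_\xi)A_n$.

The last operator is a semiclassical pseudodifferential operator [19], with expansion
$$g+ih\big(g'\partial_\xi+\tfrac12g''\varepsilon_\Lambda'\big)+\cdots . \tag{11}$$
We write $x$ for the symbol of $ih\partial_\xi$, and $\operatorname{Op}$ for left quantization. By Lemma 3.3, changing a symbol away from $x=0$ changes its action on $A_n$ by $O(n^{-\infty})$.

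**Lemma 3.4** *For every $\nu>0$, locally uniformly in the interior of $I$ and with all $\xi$-derivatives,*
$$A_n=O(n^\nu),\qquad A_{n+1}-A_n=O(n^{\nu-1}).$$
*Up to $O(n^{\nu-1})$, $A_n(\xi)$ lies in the eigenspace of $U(\varepsilon_\Lambda(\xi),\xi)$ with eigenvalue $e^{-i\varphi}$.*

*Proof:* Let $a_n$ be the first component of $A_n$, and let $\mathsf T$ be the shift in $n$. Equation (10) gives $(\mathsf T^2+P_1\mathsf T+P_0)a=O(n^{-\infty})$, where $P_0,P_1$ are semiclassical operators. The roots of the principal symbol are
$$\mu=e^{i\varphi-i\omega(\varepsilon_\Lambda+x,\,\xi)}=1+iVx+O(x^2),\qquad\tilde\mu=e^{i\varphi-i\omega(\varepsilon_\Lambda+x,\,\xi+2\pi)} .$$
Near $x=0$ we factor the operator as $(\mathsf T-\tilde L)(\mathsf T-L)$, order by order in $h$. This is possible because each order requires solving a linear system with determinant $\mu-\tilde\mu\ne0$. On $WF$ the symbol of $\mathsf T$ is $1\ne\tilde\mu$, so the first factor is elliptic there. Hence
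$$a_{n+1}=La_n+O(n^{-\infty}),\qquad L=\operatorname{Op}(\mu+O(h)). \tag{12}$$

Put $\mathsf D=i\partial_\xi$. Every $\xi$-derivative of $\mu$ is divisible by $x$, and $\operatorname{Op}(\beta x)=h\operatorname{Op}(\beta)\mathsf D$. Differentiating (12) therefore gives
$$\mathsf D^ja_{n+1}=L_j\mathsf D^ja_n+h\sum_{l<j}Q_{jl}\mathsf D^la_n+O(n^{-\infty}).$$
Here the $Q_{jl}$ are bounded pseudodifferential operators, and $L_j=L+jh\operatorname{Op}(\beta)$ with $\beta=i\mu_\xi/x$. Note that $\beta=-V'$ at $x=0$.

Choose $\gamma$ so large that $\gamma\xi V+V'>0$ on $I$. Let $w=\chi^2e^{-j\gamma\xi^2}$, where $\chi\ge0$ is any cutoff supported inside $I$ with $\xi\chi'\le0$. Since $|\mu|=1$, the symbol calculus gives $L_j^*wL_j-w=h\operatorname{Op}(p_j)+O(h^2)$, with
$$p_j=-\omega_\varepsilon w'+\big(2j\operatorname{Re}(\bar\mu\beta)+O(1)\big)w .$$
The $O(1)$ term is independent of $j$ and $\chi$. The term containing $\chi'$ is nonpositive, because $-\omega_\varepsilon$ has the sign of $\xi$. The terms proportional to $j$ equal $-2j(\gamma\xi V+V')w$ at $x=0$, so they are nonpositive for small $x$. Thus $p_j\le dw$ near $x=0$, where $d>0$ is independent of $j$ and $\chi$.

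Let $E_n=\langle\mathsf D^ja_n,w\,\mathsf D^ja_n\rangle$, and let $\tilde\chi$ be a wider cutoff. The sharp Gårding inequality [19] gives
$$E_{n+1}\le\Big(1+\frac{d+1}n\Big)E_n+O\Big(n^{-2}\|\tilde\chi\mathsf D^ja_n\|^2+n^{-1}\sum_{l<j}\|\tilde\chi\mathsf D^la_n\|^2+n^{-\infty}\Big).$$

We claim that $\|\chi\mathsf D^ja_n\|^2=O(n^{d+2})$ for all $j$ and $\chi$. Assume this for all smaller $j$. The bound $O(n^{2j})$ holds a priori. If a bound $O(n^\alpha)$ holds for all cutoffs, the last inequality improves it to $O(n^{\max(\alpha-1,\,d+2)})$. Finitely many repetitions prove the claim.

The exponent $d+2$ does not depend on $j$. Interpolating with the $L^2$ bound, and using Sobolev embedding, we find that every derivative of $a_n$ is $O(n^\nu)$ for every $\nu>0$. Then (12) gives $a_{n+1}-a_n=O(n^{\nu-1})$. Finally, $B_n=(R_{n+1}-cR_n)/s$ gives
$$A_n=\big(1,\ (e^{-i\varphi}-c)/s\big)\,a_n+O(n^{\nu-1}),$$
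and this vector is the stated eigenvector. $\Box$

**Lemma 3.5** *If $g$ is continuous on $[0,1]$ and vanishes near $0$, then*
$$\lim_{n\to\infty}\sqrt n\;\mathbb E\,g(\mathcal B_n/n)=\frac{|\ell|^2}{6\pi}\int_{-\infty}^\infty g(\varepsilon(\tau))\,e^{\tau/2}\,d\tau .$$

*Proof:* Put $\rho_n=|A_n|^2$. From (7), (11) and $C^2=1$,
$$\rho_{n+1}-\rho_n=h\,\partial_\xi\langle A_n,iCC'A_n\rangle+O(n^{\nu-2}).$$
Now $CC'=U^*U_\varepsilon$, whose expectation in the eigenvector is $-i\omega_\varepsilon=iV$. Hence
$$\rho_{n+1}-\rho_n=-h(V\rho_n)'+O(n^{\nu-2}).$$

Because $V'(0)=\frac12$, the equation $(V\rho_*)'=\rho_*/2$ has a smooth positive solution with $\rho_*(0)=1$. On each half of $\Lambda$ it satisfies $\rho_*|d\xi|=\frac12e^{\tau/2}d\tau$. The ratio $H_n=\sqrt n\,\rho_n/\rho_*$ obeys
$$H_{n+1}-H_n=-hVH_n'+O(n^{\nu-3/2}).$$

Let $\xi_n$ be a solution of $\dot\xi=V$ evaluated at $\tau=\log n$. The increments of $H_n(\xi_n)$ are then $O(n^{\nu-3/2})$, which is summable. In particular $H_n(0)$ has a limit $Q$. For any endpoint $\xi_n$ and any $m<n$,
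$$H_n(\xi_n)=H_m(\xi_m)+O(m^{\nu-1/2}).$$
For fixed $m$, $\xi_m\to0$ as $n\to\infty$, uniformly over endpoints in a compact set. Therefore $\sqrt n\rho_n\to Q\rho_*$ locally uniformly.

We identify $Q$ from the conservation law. In terms of $f$, the summand in (9) has coefficients that are smooth across $b=0$. By Lemma 3.3, its only wave front near $(q,\xi)=(\pi,0)$ is on $\Lambda$, so its profile at $\xi=0$ may be computed without $g_0$. Summing over $b$ amounts to setting $\xi=0$, and $e^{in\varphi(0)}=(-1)^n$. Lemma 3.2 then gives
$$\ell=n^{1/4}\big[(-s,1+c)\cdot A_n(0)+O(n^{\nu-1})\big].$$
At the saddle $(-s,1+c)=(-\frac{\sqrt3}2,\frac32)$. This vector spans the eigenspace of Lemma 3.4 and has squared length $3$. Hence $Q=|\ell|^2/3$.

Now let $g=g_1^2$, with $g_1\in C_c^\infty(0,1)$ real, and take $I$ large. Up to $O(n^{\nu-1})$, the Fourier series of $g_1\psi_n$ is the sum of $e^{-in\varphi}g_1(\varepsilon_\Lambda)A_n$ over the two lifts $\xi$ and $\xi-2\pi$. We apply Parseval's identity.

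The cross term is $o(n^{-1/2})$. Indeed, its phase is stationary only where $\varepsilon_\Lambda(\xi)=\varepsilon_\Lambda(\xi-2\pi)$. At such points the two eigenvectors belong to distinct eigenvalues of the same unitary matrix, so they are orthogonal. A small neighbourhood of these points thus contributes an arbitrarily small multiple of $n^{-1/2}$. The rest is $O(n^{-\infty})$, by integration by parts and Lemma 3.4.

The diagonal terms give $\frac{Q+o(1)}{2\pi\sqrt n}\int g(\varepsilon_\Lambda)\rho_*\,d\xi$, which is the stated formula. General $g$ follow by approximation, together with the exponential bound near $\varepsilon=1$. $\Box$

### D. Urns With Few Black Balls

Almost all the probability lies in the region $b=o(n)$, which Lemma 3.5 does not cover. We now show that this region does not contribute to the leading term of the second moment.

**Lemma 3.6** *We have* $\displaystyle\lim_{\delta\to0}\ \limsup_{n\to\infty}\ n^{-3/2}\sum_{b\le\delta n}b^2|\psi_n(b)|^2=0$.

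*Proof:* We work in $1\le b\le3\delta n$, with $\delta$ small and $n$ large depending on $\delta$. Implied constants do not depend on $\delta$. Write $\psi=\psi_n(b)$ and $\psi^+=\psi_{n+1}(b)$, and define
$$Z=(X,Y)=r(\psi^+-\psi)+(0,\tfrac12B^+),\qquad e^2=b^2|\psi|^2+4|Z|^2 .$$
Then $|\psi^+-\psi|\lesssim e/r$. Since $X=r[(c-1)R+sB]$ and $r(1-c)\le b/2$, we also have
$$s|B|\le\frac{2|X|+b|R|}{2r}\le\frac e{\sqrt2\,r}. \tag{13}$$

The vector $Z$ nearly solves (7). To see this, note that increasing $r$ by one changes the coin by
$$-\frac{sc}{2r}\begin{pmatrix}-s&c\\c&s\end{pmatrix}+O(s/r^2).$$
Subtracting (7) at two consecutive values of $r$ gives
$$\begin{pmatrix}X_{n+1}(b)\\Y_{n+1}(b+1)\end{pmatrix}-CZ=\begin{pmatrix}\frac12s^3B^++(\frac12s^2c+c-1)R^+\\[2pt] \frac12s^2(sR^+-cB^+)\end{pmatrix}+O\Big(\frac{s|\psi^+|}r\Big).$$
We may replace $\psi^+$ by $\psi$ on the right, at a cost $O(se/r)$. The coefficient $\frac12s^2c+c-1$ is $O(s^4)$, and $sR-cB=B_{n+1}(b+1)$. By (13) at both sites, the right-hand side is therefore
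$$O\Big(\frac sr\big[e_n(b)+e_{n+1}(b+1)\big]\Big). \tag{14}$$
In one step the part $b^2|\psi|^2$ of $e^2$ gains, again by (13),
$$(2b+1)|B_{n+1}(b+1)|^2\le\frac{n+1}{r^2}\,e_{n+1}(b+1)^2. \tag{15}$$

Let $\theta$ be the continuous function that equals $1$ on $[0,\delta]$, vanishes beyond $2\delta$, and is linear in between. Put
$$N_n=\sum_b\theta(b/n)\,e_n(b)^2,\qquad S_n=\sum_{\delta/2\le b/n\le3\delta}e_n(b)^2 .$$
Along either outgoing step the weight $\theta$ increases by at most $O(1/n)$, and it does so only at sites counted in $S_n$. From (14) and (15),
$$N_{n+1}\le N_n+\frac{1+O(\sqrt\delta)}n\max(N_n,N_{n+1})+O\Big(\frac{S_n+S_{n+1}}n\Big).$$
For small $\delta$ the coefficient $1+O(\sqrt\delta)$ is less than $\frac54$. Since $\frac54<\frac32$, iteration gives
$$\limsup n^{-3/2}N_n\lesssim\limsup n^{-3/2}S_n .$$

The sum $S_n$ lies in the region treated in Section III C. By Lemma 3.4, the profile of $\psi^+-\psi$ is $(e^{-i\varphi}-1)A_n+O(n^{\nu-1})$. Near the ends of $\Lambda$, where $\varepsilon_\Lambda$ is monotone,
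$$|e^{-i\varphi(\xi)}-1|\le\int_{|\xi|}^{2\pi}\varepsilon_\Lambda\le2\pi\varepsilon_\Lambda(\xi).$$
The limit of $\sqrt n\rho_n$ found in Lemma 3.5 now gives
$$\limsup n^{-3/2}S_n\lesssim|\ell|^2\int_{\varepsilon(\tau)\le4\delta}\varepsilon(\tau)^2e^{\tau/2}\,d\tau .$$
This tends to zero with $\delta$, because $J$ is finite. $\Box$

*Proof of Theorem 3.1:* Apply Lemma 3.5 to $g=\varepsilon^2(1-\theta)$, and let $\delta\to0$ using Lemma 3.6. This gives the limit of $n^{-3/2}\mathbb E\mathcal B_n^2$. For the mean,
$$\mathbb E\mathcal B_n\le\big(\mathbb E[\mathcal B_n^2;\ \mathcal B_n\le\delta n]\big)^{1/2}+n\,\mathbb P(\mathcal B_n>\delta n).$$
For fixed $\delta$ the last term is $O(\sqrt n)$, by Lemma 3.5. Lemma 3.6 then gives $\mathbb E\mathcal B_n=o(n^{3/4})$, so the variance has the same asymptotics as the second moment. $\Box$

## IV. Conclusions

In both models the variance is carried by a small part of the wave function. In the periodic walk, a fraction of order $1/k$ travels at a speed of order $1/\log k$. In the urn, a fraction of order $T^{-1/2}$ has not yet escaped from an unstable composition with three black balls to each red one, while the rest becomes almost entirely red. The ratio of standard deviation to time then decays only as $T^{-1/4}$, which may explain why it appeared to level off in [2].

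Some questions remain. Theorem 2.1 is asymptotic in $k$, and we have no closed form for the speed at fixed $k$. The constant $J$ is defined by an explicit differential equation, but we have not evaluated it. The rate $\dot\varepsilon\approx-\frac34\varepsilon$ at the end of $\Lambda$ suggests that a typical measurement finds of order $T^{1/4}$ black balls; we have not proved a limit law on that scale.
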